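# Purely composite Nambu-Goldstone bosons for every symmetry breaking pattern, without the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dmitrašinović and Nakamura argued that the Nambu-Goldstone [NG] bosons of a scalar theory can be pure bound states of massive fields. They worked in the Gaussian approximation and assumed that a suitable vacuum exists. We remove both the approximation and the assumption. For every compact Lie group $G$ and closed subgroup $H$ we construct a lattice $\phi^4$ theory, in any Euclidean dimension $d\ge3$, whose exact vacuum breaks $G\times O(n)$ to $H\times O(n)$. All elementary fields are massive, and none has the quantum numbers of an NG boson. The propagator of the $\dim G/H$ composite NG modes agrees with a free massless one, at all momenta, to within any prescribed relative error. The result holds at large but finite $n$, on an open set of couplings. The main tool is an infrared bound for field bilinears, valid for any stable potential. We also show that the "lesser" vacua proposed for the $O(N)$ model do not exist, either in the Gaussian approximation or in the exact theory.

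## 1. Introduction

The NG theorem assigns a massless mode to each broken symmetry generator, but does not say what that mode is made of. In the Gaussian approximation to the $O(N)$ model, the massless poles are found in the two-body equation [1,2], in channels that also contain an elementary field, i.e. a Castillejo-Dalitz-Dyson [CDD] pole.

Dmitrašinović and Nakamura [3] considered vacua with less symmetry than $O(N-1)$, such as $O(p)\times O(N-p)$. They showed that the Gaussian two-body equation would supply the additional NG bosons, and that these could occur in channels with no CDD pole. They left the existence and stability of such vacua open, and the approximation has no error estimate. Is there a $\phi^4$ theory whose true vacuum has purely composite NG bosons, and if so, for which symmetry breaking patterns?

We shall prove that there is such a theory for every pattern $G\to H$. Like Ref. [3] we keep a finite cutoff, here a Euclidean lattice, but we make no approximation to the functional integral. Neighbouring sites interact only through the ordinary kinetic term, so the stiffness of the NG field is generated entirely by fluctuations of massive fields.

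Section 2 defines the models and states the theorem, and Sect. 3 proves it. Section 4 explains why the $O(N)$ model itself cannot serve. Section 5 summarizes and compares with earlier work. Two Appendices contain the moment estimates and the construction of the potentials.

## 2. Preliminaries

### 2.1 The $G\times O(n)$ symmetric $\phi^4$ model

Let $\Lambda$ be a periodic cubic lattice of even side $L\ge4$ in $d\ge3$ dimensions, and let $\varepsilon(k)=2\sum_j(1-\cos k_j)$. The action is

$$S=\frac12\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2+\sum_xV(\phi_x).\tag{1}$$

Norms and dot products of matrices are those of Hilbert-Schmidt.

Let $G$ act orthogonally on $\mathbb R^N$. The field $\phi_x$ is a real $N\times n$ matrix, whose columns $\phi^a_x$ we call flavours. $G$ acts on the left and $O(n)$ on the right. With a parameter $\kappa>0$ we define the flavour singlet bilinear

$$Q_x=\frac{\phi_x\phi_x^T}{\kappa n}$$

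and the polynomial

$$F(Q)=(\operatorname{tr}Q-1)^2+\big[(\operatorname{tr}Q)^2-\operatorname{tr}Q^2\big]+|\ell(Q)|^2.\tag{2}$$

Here $\ell$ is a $G$-equivariant linear map from symmetric matrices to an orthogonal representation of $G$. For $Q\ge0$ each of the three terms is nonnegative. The zeros of $F$ are the projectors $zz^T$ with $|z|=1$ and $\ell(zz^T)=0$.

We require these zeros to form a single $G$-orbit $\Omega$. We fix $P=zz^T\in\Omega$ and call its stabilizer $H$. Appendix B shows that *every* compact Lie group $G$ and closed subgroup $H$ arise in this way. Two examples are:

- $G=O(N)$ and $\ell=0$. This is the usual $O(N)\times O(n)$ Landau-Ginzburg model, with $H=O(1)\times O(N-1)$.
- $G=O(m)$ acting on $\mathbb R^N=\bigwedge^p\mathbb R^m$, with $\ell$ given by the Plücker quadrics. Then $H=O(p)\times O(m-p)$, which is the pattern considered in Ref. [3].

The potential is

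$$V=n\big[\lambda F(Q)+F_1(Q)-h\operatorname{tr}PQ\big],\qquad 0\le h\le1.\tag{3}$$

The source $h$ will be sent to zero. $F_1$ is any $G$-invariant polynomial of degree at most two with $|F_1(Q)|\le1+(\operatorname{tr}Q)^2$ for $Q\ge0$. Since $O(n)$ invariants are polynomials in $Q$, the freedom in $F_1$ covers an open set in the space of all invariant quartic potentials.

### 2.2 The vacuum and its excitations

By a *vacuum* we mean any limit point of the measures $e^{-S}d\phi/Z$ as first $L\to\infty$ and then $h\downarrow0$. The bound (5) below ensures that such limits exist and that moments converge. They are translation invariant Gibbs states of the symmetric action.

The condensate is $M=\langle Q_0\rangle$. For a symmetric matrix $B$, the two-body propagator $D_B(k)$ is the Fourier transform of $\langle\operatorname{tr}(BQ_0)\operatorname{tr}(BQ_x)\rangle$ at $k\ne0$.

**Theorem.** *For every $\eta>0$ there are positive $\kappa_0,\lambda_0,n_0$, depending only on $\eta$, $d$, the representation and $\ell$, such that for*
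$$\kappa\le\kappa_0,\qquad\lambda\ge\lambda_0,\qquad n\ge n_0/\kappa^2$$
*every vacuum has the following properties.*

*(a) $|M-P|\le\eta$, and the subgroup of $G\times O(n)$ that leaves the vacuum invariant is exactly $H\times O(n)$.*

*(b) All elementary fields are massive. With $\theta=68d\kappa\le\frac12$ and $|x|$ the lattice path distance,*
$$\langle\phi_0\rangle=0,\qquad|\langle\phi_0^{ia}\phi_x^{jb}\rangle|\le34\kappa\,\theta^{|x|}.$$
*Correlations of any bounded continuous local observable that is odd under a flavour reflection also decay exponentially.*

*(c) The matrices $B=[T,M]$, with $T$ a generator of $G$, form a space of dimension $\dim G/H$. For each of them and almost every $k$,*
$$(1-\eta)\,\frac{2|B|^2}{\kappa^2n\,\varepsilon(k)}\ \le\ D_B(k)\ \le\ (1+\eta)\,\frac{2|B|^2}{\kappa^2n\,\varepsilon(k)}.$$

The NG modes in (c) are singlets of the unbroken $O(n)$, whereas every elementary field belongs to an $O(n)$ vector. Hence no NG channel contains a CDD pole. The bare quartic coupling is of order $\lambda/\kappa^2n$, so it can be made arbitrarily weak by increasing $n$.

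Below, $C$ and the constants in $O(\cdot)$ do not depend on $L,h,n,\kappa,\lambda$ or $F_1$. We always take $\kappa\le1/(136d)$, $n\ge2$ and $\lambda$ large. We write $\phi_x=(\xi_x,\chi_x)$, where $\xi_x$ is the first flavour and $\chi_x$ contains the others.

### 2.3 Three standard tools

**The chessboard estimate.** For a single-site function $f\ge0$, put $\mathcal N(f)=\langle\prod_{x\in\Lambda}f(\phi_x)\rangle^{1/|\Lambda|}$. Reflection positivity of (1) gives [4]

$$\Big\langle\prod_xf_x(\phi_x)\Big\rangle\le\prod_x\mathcal N(f_x).\tag{4}$$

Expanding a product of sums shows that $\mathcal N(f+g)\le\mathcal N(f)+\mathcal N(g)$. In Appendix A we derive

$$\langle e^{F(Q_0)}\rangle\le(C\lambda^N)^{2/\lambda},\qquad\langle|\xi_0|^8\rangle\le C\kappa^4,\qquad\mathcal N(|\xi|^2)\le17\kappa.\tag{5}$$

In particular all moments of $Q_0$ are uniformly bounded, and $\langle F\rangle\to0$ as $\lambda\to\infty$.

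**Reflection clusters** [5]. Let $r$ be an orthogonal involution of field space that preserves $V$. Let $J_{xy}$ be the part of $\phi_x\cdot\phi_y$ that comes from the $-1$ eigenspace of $r$. Given $\phi$, declare the bonds open independently, with probabilities
$$1-e^{-2\max(J_{xy},0)}\le2|J_{xy}|.$$
The factor $e^{J_{xy}}$ in the weight then becomes $e^{-|J_{xy}|}$ on a closed bond and $e^{J_{xy}}-e^{-|J_{xy}|}$ on an open one. The former is unchanged by applying $r$ at either end of the bond, and the latter by applying it at both ends.

Therefore *the joint law of fields and bonds is invariant under applying $r$ to all open clusters that meet a given finite set.* In an infinite-volume Gibbs state the same holds on the event that these clusters are finite.

**Local Ward identities** [6]. The operator $R_a=\phi_0^a\cdot\partial/\partial\xi_0-\xi_0\cdot\partial/\partial\phi_0^a$, for $a\ge2$, rotates two flavours at the origin. It preserves $Q_0$ and Lebesgue measure. Integration by parts gives

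$$\langle R_af\rangle+\sum_{x\sim0}\big\langle f\,(\phi_0^a\cdot\xi_x-\xi_0\cdot\phi_x^a)\big\rangle=0.\tag{6}$$

## 3. The Nambu-Goldstone theorem

### 3.1 Massive elementary fields

Take $r:\xi\to-\xi$, so that $J_{xy}=\xi_x\cdot\xi_y$. Flipping the cluster of the origin shows that $\xi_0^i\xi_x^j$ averages to zero unless an open path joins $0$ to $x$.

There are at most $(2d)^l$ self-avoiding paths $\gamma$ of length $l$ from the origin. Hence (4) and (5) give

$$|\langle\xi_0^i\xi_x^j\rangle|\le\sum_{\gamma:0\to x}2^{l}\Big\langle\prod_{u\in\gamma}|\xi_u|^2\Big\rangle\le\sum_{l\ge|x|}(4d)^l(17\kappa)^{l+1}\le34\kappa\,\theta^{|x|}.$$

The other flavours are equivalent to the first. Correlations between different flavours, and $\langle\phi_0\rangle$, vanish by symmetry.

Now let $f$ and $g$ be bounded and supported in disjoint finite sets $X$ and $X'$, with $f$ odd under $r$. Flip the clusters that meet $X$, and use $\mathcal N(|\xi|)\le\mathcal N(|\xi|^2)^{1/2}$ at the two ends of each path. This gives
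$$|\langle fg\rangle|\le2|X|\,\|f\|_\infty\|g\|_\infty\,\theta^{\operatorname{dist}(X,X')}.$$
All these bounds are uniform in $L$ and $h$, which proves (b). *q.e.d.*

### 3.2 An infrared bound for the two-body propagator

The bound of Fröhlich, Simon and Spencer [7] controls the propagator of $\phi$ itself. We need one for bilinears.

*Consider the action (1) for any multiplet $\phi_x\in\mathbb R^D$, with $V$ continuous and $V\ge c|\phi|^4-C$ for some $c>0$. Let $A$ be a symmetric matrix, let $q_x=\frac12\phi_x\cdot A\phi_x$, and let $y$ be a neighbour of $0$. Then for $k\ne0$,*

$$\sum_xe^{-ikx}\langle q_0q_x\rangle\le\frac{b}{\varepsilon(k)},\qquad b=\tfrac12\operatorname{tr}A^2+\langle\phi_0\cdot A^2\phi_y\rangle.\tag{7}$$

To prove this, we write each kinetic bond factor as an overlap of Gaussian wave functions, and then squeeze them by a site-dependent amount. For real $t$, let

$$\psi_{\phi,t}(w)=(2/\pi)^{D/4}\,e^{t\operatorname{tr}A/2}\exp\big(-|e^{tA}w-\phi|^2\big),\qquad w\in\mathbb R^D.$$

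The overlap $K=\int\psi_{\phi,t}\,\psi_{\phi',t'}\,dw$ depends on $t,t'$ only through $s=t'-t$. In a basis where $A$ has eigenvalues $a_j$, Gaussian integration gives

$$K_s(\phi,\phi')=\prod_j\frac1{\sqrt{\cosh sa_j}}\exp\left(-\frac{e^{sa_j}\phi_j^2+e^{-sa_j}\phi_j'^2-2\phi_j\phi_j'}{2\cosh sa_j}\right).$$

Therefore

$$\log K_s=-\tfrac12|\phi-\phi'|^2+s\,(q'-q)-\tfrac{s^2}2\big(\tfrac12\operatorname{tr}A^2+\phi\cdot A^2\phi'\big)+O(s^3).\tag{8}$$

For a real function $t$ on $\Lambda$, define

$$Z[t]=\int\prod_{\langle xx'\rangle}K_{t_{x'}-t_x}(\phi_x,\phi_{x'})\prod_xe^{-V(\phi_x)}\,d\phi_x.$$

We claim that $Z[t]\le Z[0]$. Cut the torus into two halves by planes that bisect bonds, and write each cut bond as an integral over its own variable $w$. Then $Z[t]$ is the $L^2$ scalar product of two functions of these variables, one from each half. The Schwarz inequality gives
$$Z[t]^2\le Z[t^+]\,Z[t^-],$$
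where $t^\pm$ agrees with $t$ on one half and is extended by reflection.

Among the finitely many functions with values in the range of the given $t$, take a maximizer of $Z$ with the fewest bonds on which it is not constant. If there is such a bond, cut through it. Both reflected functions are again maximizers, and one of them has fewer such bonds, which is impossible. So a constant function is a maximizer, and the claim follows.

Now scale $t$ to zero and use (8). The quartic growth of $V$ allows differentiation under the integral. The first-order term is the mean of
$$\sum_{\langle xx'\rangle}(t_{x'}-t_x)(q_{x'}-q_x)=\sum_xq_x(-\Delta t)_x,$$
which vanishes by translation invariance. The second-order term must be nonpositive, so

$$\Big\langle\Big(\sum_xq_x(-\Delta t)_x\Big)^2\Big\rangle\le b\sum_{\langle xx'\rangle}(t_{x'}-t_x)^2.$$

Adding the cases $t_x=\cos kx$ and $t_x=\sin kx$ gives (7). *q.e.d.*

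In our model take $A=B\otimes1_n$. Then $q_x=\frac12\kappa n\operatorname{tr}BQ_x$, and (5) gives $b\le n|B|^2(\frac12+17\kappa)$. For every $B$, $L$ and $h$ we thus have

$$D_B(k)\le(1+34\kappa)\,\frac{2|B|^2}{\kappa^2n\,\varepsilon(k)}.\tag{9}$$

### 3.3 The vacuum symmetry

Fix a small $\rho>0$. The function $F$ vanishes only on $\Omega$, and it grows quadratically on the cone $Q\ge0$. So for each $\delta>0$ there is a $C_\delta$ with $\operatorname{dist}(Q,\Omega)^2\le\delta+C_\delta F(Q)$ on that cone. By (5), for large $\lambda$,

$$\langle\operatorname{dist}(Q_0,\Omega)^2\rangle\le\rho^2/8.\tag{10}$$

Let $\bar Q$ be the average of $Q_x$ over $\Lambda$. Sum (9) over $k\neq0$ and over an orthonormal basis of matrices $B$. Since $|\Lambda|^{-1}\sum_{k\ne0}\varepsilon(k)^{-1}$ is bounded for $d\ge3$, for large $n_0$ we get

$$\langle|Q_0-\bar Q|^2\rangle\le\frac C{\kappa^2n}\le\rho^2/8.$$

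It follows that $\langle\operatorname{dist}(\bar Q,\Omega)^2\rangle\le\rho^2/2$. So $\bar Q$ lies within $\rho$ of $\Omega$ with probability at least $\frac12$.

Cover $\Omega$ by $\nu$ balls of radius $\rho$ centred on $\Omega$. At $h=0$ the measure is $G$-invariant, so $|\bar Q-P|\le2\rho$ with probability at least $1/(2\nu)$, uniformly in $L$. On this event $\operatorname{tr}P\bar Q\ge1-2\rho$, and hence

$$\log\frac{Z(h)}{Z(0)}\ge hn|\Lambda|(1-2\rho)-\log2\nu.$$

As in Griffiths' argument [8], convexity of $\log Z(h)$ then gives

$$\langle\operatorname{tr}PQ_0\rangle_h\ge1-2\rho-\frac{\log2\nu}{hn|\Lambda|}.$$

Eq. (10) also gives $\langle|Q_0|^2\rangle\le(1+\rho)^2$. In every vacuum we therefore have

$$|M-P|^2\le\langle|Q_0-P|^2\rangle\le(1+\rho)^2-2(1-2\rho)+1\le7\rho.\tag{11}$$

The vacuum is invariant under $H\times O(n)$, because every measure that defines it is.

Conversely, suppose $(g,o)\in G\times O(n)$ preserves the vacuum. Then $g$ fixes $M$. The orbit $\Omega$ is a compact smooth manifold, so for small $\rho$ it has a unique point nearest to $M$, and $g$ fixes that point too. The stabilizer of $M$ thus contains $H$ and is contained in a conjugate of $H$. Conjugate compact Lie groups have the same dimension and the same number of components, so this stabilizer equals $H$. This proves (a) and the dimension count in (c). *q.e.d.*

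### 3.4 Massless two-body states

Let $B=[T,M]\ne0$. We may take $T$ orthogonal to the generators of $H$, with $|T|=1$. Then $|[T,P]|$ is bounded below by a positive constant, and by (11) so is $|B|$.

We follow the Bogoliubov-Mermin argument [9]. On the torus put

$$\mathcal L=\sum_xe^{ikx}\,T\phi_x\cdot\frac\partial{\partial\phi_x},\qquad f=\sum_xe^{-ikx}\operatorname{tr}BQ_x.$$

Integration by parts gives the Ward identities $\langle\mathcal Lf\rangle=\langle f\,\mathcal LS\rangle$ and $\langle|\mathcal LS|^2\rangle=\langle\bar{\mathcal L}\mathcal LS\rangle$. Only the kinetic term and the source contribute to $\mathcal LS$. The Schwarz inequality yields

$$\big(\operatorname{tr}B[T,\langle Q_0\rangle]\big)^2\le D_B(k)\big[\sigma\,\varepsilon(k)+O(hn)\big],\qquad\sigma=\langle T\phi_0\cdot T\phi_y\rangle,\tag{12}$$

where $y$ is a neighbour of $0$.

It remains to evaluate the stiffness $\sigma=n\langle\xi_0\cdot Y\xi_y\rangle$, where $Y=T^TT$. Insert $f=\phi_0^a\cdot Y\xi_y$ into (6) and sum over $a\ge2$:

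$$(n-1)\langle\xi_0\cdot Y\xi_y\rangle=\sum_{x\sim0}\big\langle\xi_y\cdot Y\chi_0\chi_0^T\xi_x-\xi_y\cdot Y\chi_0\chi_x^T\xi_0\big\rangle.\tag{13}$$

Every term on the right, except the first one with $x=y$, is odd in $\xi_y$. Such a term averages to zero on the event that all bonds at $y$ are closed. The complementary event has probability at most $4d\langle|\xi_0|^2\rangle\le\theta$. By Hölder's inequality and (5), these terms are $O(\kappa^2n\sqrt\theta)$.

In the remaining term we substitute $\chi_0\chi_0^T=\kappa nQ_0-\xi_0\xi_0^T$ and use flavour symmetry:

$$\langle\xi_y\cdot Y\chi_0\chi_0^T\xi_y\rangle=\kappa^2n\,\langle\operatorname{tr}YQ_0Q_y\rangle+O(\kappa^2).$$

In the vacuum, (11) gives $\langle\operatorname{tr}YQ_0Q_y\rangle=\operatorname{tr}YP^2+O(\sqrt\rho)$. Since $z\cdot Tz=0$, we have $\operatorname{tr}YP^2=|Tz|^2=\frac12|[T,P]|^2$. Altogether

$$\sigma=\tfrac12\kappa^2n\,|B|^2\big[1+O(\sqrt\rho+\sqrt\kappa+1/n)\big].\tag{14}$$

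Finally we pass to the limit in (9) and (12). The positive measures $|\Lambda|^{-1}\sum_kD_B(k)\delta_k$ converge weakly, because their Fourier coefficients do. Away from $k=0$ the limit measure inherits both bounds, and so it has a density there. The left side of (12) tends to $|B|^4$, so this density satisfies
$$D_B(k)\ge\frac{|B|^4}{\sigma\,\varepsilon(k)}.$$
Choose $\rho$ and $\kappa_0$ small in terms of $\eta$, and then $\lambda_0$ and $n_0$ large. Eqs. (9) and (14) give (c). *q.e.d.*

## 4. The $O(N)$ model

We now show that the vacua assumed in Ref. [3] do not occur in the model considered there.

### 4.1 The gap equations

Take $\phi\in\mathbb R^N$ and $V=-\frac12\mu_0^2\phi^2+\frac14\lambda(\phi^2)^2$ with $\lambda>0$. Consider a translation invariant Gaussian wave functional with mean $v$ and an unrestricted covariance matrix $\Gamma(\mathbf k)$. Its energy density is
$$\int_{\mathbf k}\operatorname{tr}\big(\tfrac18\Gamma^{-1}+\tfrac12\mathbf k^2\Gamma\big)+\langle V\rangle,$$
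where the integral is cut off.

Stationarity in $\Gamma$ gives $\Gamma=\frac12(\mathbf k^2+m^2)^{-1/2}$, with the mass matrix $m^2=\langle V''\rangle$. Put $I_0(s)=\frac12\int_{\mathbf k}(\mathbf k^2+s)^{-1/2}$. The gap equation is then

$$m^2-2\lambda I_0(m^2)=c\,\mathbb 1+2\lambda\,vv^T,\qquad c=-\mu_0^2+\lambda\big(v^2+\operatorname{tr}I_0(m^2)\big).\tag{15}$$

The function $s-2\lambda I_0(s)$ is strictly increasing. So $m^2$ is a function of the matrix on the right, and commutes with every orthogonal transformation that fixes $v$. Thus *every stationary point has residual symmetry $O(N-1)$ or $O(N)$.* *q.e.d.*

The solution with two nonzero expectation values in Ref. [3] was obtained by varying a diagonal $m^2$ only. It violates the off-diagonal part of (15), which for diagonal $m^2$ reads $v_0v_1=0$.

### 4.2 The exact vacuum symmetry

Consider (1) with $\phi_x\in\mathbb R^N$ and any continuous radial potential with $V\ge c|\phi|^4-C$, $c>0$. Let $\mu$ be a limit of the periodic states. Its ergodic components are again Gibbs states [10].

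*Almost every ergodic component is invariant under the full stabilizer of its mean $v=\langle\phi_0\rangle$. Its symmetry is therefore $O(N-1)$ or $O(N)$.*

For a unit vector $u$, form the clusters of Sect. 2.3 for the reflection $r_u$ in $u^\perp$. Write $s_x=u\cdot\phi_x$. The sign of $s_x$ is constant on each cluster.

On the torus, condition on all $|s_x|$ and all transverse components. The bonds then form an Ising random-cluster model. Given also the other bonds, the bond $\langle xy\rangle$ is open with probability at least $\tanh|s_xs_y|$. For any local event $E$ of the other bonds we thus have
$$\operatorname{Prob}(E,\ \langle xy\rangle\text{ open})\ge\langle1_E\tanh|s_xs_y|\rangle.$$
Both sides are expectations of bounded continuous local functions of $\phi$, so the inequality passes to $\mu$.

Hence, under $\mu$, every bond is open with positive conditional probability given the others. A translation invariant bond process on $\mathbb Z^d$ with this property has at most one infinite cluster [11]. This uniqueness then holds in almost every ergodic component, simultaneously for a countable dense set of vectors $u$.

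Fix such a component and such a $u$. The joint law of fields and bonds is ergodic, being a function of an ergodic field and independent uniform variables. So the infinite cluster, if present, has a nonrandom sign. Finite clusters can be flipped and contribute nothing to $\langle s_0\rangle$. Therefore

$$|u\cdot v|=\big\langle|s_0|\,1_{0\leftrightarrow\infty}\big\rangle.$$

Let $f$ be bounded, continuous and supported in a finite set $X$. Flipping the clusters that meet $X$, whenever they are all finite, gives for any $\delta>0$

$$|\langle f\rangle-\langle f\circ r_u\rangle|\le2\|f\|_\infty|X|\operatorname{Prob}(0\leftrightarrow\infty)\le2\|f\|_\infty|X|\Big[\operatorname{Prob}(|s_0|\le\delta)+\frac{|u\cdot v|}\delta\Big].$$

Let $u$ approach any unit vector $u_0\perp v$, and then let $\delta\to0$. The right side tends to zero, because the law of $\phi_0$ has a density. The state is thus invariant under all reflections $r_{u_0}$ with $u_0\perp v$, and these generate the stabilizer of $v$. *q.e.d.*

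The isotensor state of Ref. [3] was claimed to be massless in the limit where the 't Hooft model becomes the $O(8)$ model. By the above, at most seven generators are broken in that limit, and all of them have the quantum numbers of elementary fields.

## 5. Summary and Conclusions

We have shown that: 1) every pattern $G\to H$ occurs in the exact vacuum of a lattice $\phi^4$ theory with massive elementary fields and no CDD pole in any NG channel; 2) the propagator of the $\dim G/H$ composite NG modes, including its normalization, is determined to any prescribed relative accuracy; 3) the $O(N)$ model has no lesser vacua, in the Gaussian approximation or among the pure phases of its periodic states.

These results have the following background. The NG theorem in the Gaussian approximation was established in Ref. [1], and through the effective action in Ref. [2]. Van Hees and Knoll [12] treated general self-consistent approximations of this kind. Such arguments start from a broken-symmetry solution, and do not show that the exact theory has a corresponding phase. The Gaussian vacuum of the $O(N)$ model was studied in Ref. [13], and Sect. 4.1 is an elementary complement to that work. Section 4.2 builds on the relation between cluster percolation and magnetization, proved for $O(3)$ by Campbell and Chayes [14].

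In condensed matter physics, a bilinear condensate without a field expectation value is called vestigial order [15]. It has been studied by large-$n$ saddle points, variational methods, the renormalization group and simulation. Its existence is delicate. How and Yip [16] found, within a Hartree-Fock treatment, that it is generally pre-empted in a three-dimensional two-component superconductor. The enlargement of $G$ by an orthogonal flavour group is the same as in the recent saddle-point analysis of Palle and Fernandes [17]. Our theorem proves that such a phase exists at finite $n$.

The earlier rigorous results on composite order that we know either put a coupling between neighbouring composite fields into the action [18], or concern a discrete symmetry [19]. In our models that coupling is absent and the broken symmetry is arbitrary. The step that makes this possible is Eq. (7). Its reflection argument is that of Refs. [4,7], with squeezing in place of translation of the field.

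The theorem has limits. It needs large $n$, its elementary masses are at the cutoff scale, and it says nothing about a continuum limit. We have not proved that the vacuum of Sect. 2.2 is ergodic, or excluded massless modes beyond the $\dim G/H$ that we exhibit. Finally, our models contain more fields than NG bosons. Whether the NG bosons of some scalar theory can outnumber *all* its fields, as envisaged in Ref. [3], remains open.

## Appendix A. Bounds on the field strength

We prove (5). Put $\zeta=\phi/\sqrt{\kappa n}\in\mathbb R^{Nn}$, so that $Q=\zeta\zeta^T$. We compute all integrals in this variable.

**The first two bounds.** Choose $\zeta_*$ with $\zeta_*\zeta_*^T=P$, and restrict every $\zeta_x$ to the ball of radius $1/\lambda$ about $\zeta_*$. There $F\le C/\lambda$, so the action per site is at most $Cn$. The unit ball in $\mathbb R^{Nn}$ has volume at least $(2\pi/Nn)^{Nn/2}$. Thus

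$$Z^{1/|\Lambda|}\ge(2\pi/Nn)^{Nn/2}\,\lambda^{-Nn}e^{-Cn}.$$

For $\lambda\ge8$, the inequality $F\ge(|\zeta|^2-1)^2$ gives
$$\tfrac12\lambda F+F_1-h\operatorname{tr}PQ\ge|\zeta|^2-6.$$
Dropping the nonnegative kinetic term in the numerator, we obtain

$$\mathcal N(e^{n\lambda F/2})\le Z^{-1/|\Lambda|}\,e^{6n}(\pi/n)^{Nn/2}\le(C\lambda^N)^n.\tag{A1}$$

The first bound in (5) follows from (4) and Jensen's inequality.

By flavour symmetry, $\xi_0$ has the law of $\phi_0\omega$, with $\omega$ independent and uniform on the unit sphere of $\mathbb R^n$. The eighth moment of a component of $\omega$ is at most $105/n^4$. Hence $\langle|\xi_0|^8\rangle\le C\kappa^4\langle(\operatorname{tr}Q_0)^4\rangle\le C\kappa^4$.

**The third bound.** Call a site good if $\operatorname{tr}Q\le2$, and bad otherwise. At a bad site $F\ge1$ and $\operatorname{tr}Q\le2F$. Therefore

$$|\xi|^21_{\rm bad}\le2\kappa nF\,1_{F\ge1}\le2\kappa n\,e^{n\lambda(F-1)/2}.$$

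Take $\lambda$ so large that $C\lambda^Ne^{-\lambda/2}\le\frac12$. Then (A1) gives $\mathcal N(|\xi|^21_{\rm bad})\le2\kappa n2^{-n}\le\kappa$.

For the good sites, multiply the weight $e^{-S}$ by $\prod_x1_{\rm good}(Q_x)\,e^{\tau|\xi_x|^2}$ and normalize. Denote the resulting expectation by $\langle\cdot\rangle_\tau$, and put $m(\tau)=\langle|\xi_0|^2\rangle_\tau$.

The indicator is invariant under $R_a$. So (6) still holds, with the additional term $2\tau\langle f\,\xi_0\cdot\phi_0^a\rangle_\tau$ on the left. Taking $f=\xi_0\cdot\phi_0^a$ and summing over $a\ge2$ gives

$$(n-1)\,m=\langle|\chi_0|^2\rangle_\tau+2\tau\langle|\chi_0^T\xi_0|^2\rangle_\tau+\sum_{x\sim0}\big\langle\xi_0\cdot\chi_0\chi_0^T\xi_x-\xi_0\cdot\chi_0\chi_x^T\xi_0\big\rangle_\tau.$$

At every site $|\chi_x|^2\le2\kappa n$. Since $n\le2(n-1)$, we find

$$m\le4\kappa\,[\,1+(2\tau+4d)\,m\,].$$

For $0\le\tau\le\tau_1=1/(32\kappa)$ and $\kappa\le1/(64d)$, this implies $m\le8\kappa$.

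Now $|\Lambda|\,m(\tau)$ is the logarithmic derivative of the modified partition function. Integrating from $0$ to $\tau_1$ yields
$$\mathcal N\big(e^{\tau_1|\xi|^2}1_{\rm good}\big)\le e^{1/4}.$$
Because $|\xi|^2\le\tau_1^{-1}e^{\tau_1|\xi|^2-1}$, we get $\mathcal N(|\xi|^21_{\rm good})\le32e^{-3/4}\kappa<16\kappa$. Adding the contribution of the bad sites completes the proof of (5). *q.e.d.*

## Appendix B. Potentials for an arbitrary pattern

Let $H$ be a closed subgroup of a compact Lie group $G$. By the theorem of Mostow and Palais [20], there are an orthogonal representation $U$ of $G$ and a vector $y_*\in U$ whose stabilizer is $H$.

The invariant polynomials on $U$ separate orbits and are generated by finitely many $I_j$. The invariant polynomial
$$p(y)=\sum_j\big(I_j(y)-I_j(y_*)\big)^2$$
therefore vanishes exactly on the orbit of $y_*$. Choose $D\ge\max(1,\deg p)$, and set

$$\mathbb R^N=\bigoplus_{j=0}^DU^{\otimes j},\qquad\iota(y)=(1,y,\dots,y^{\otimes D}),\qquad c=|\iota(y_*)|^{-1}.$$

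Then $p=\hat p\circ\iota$ for a linear form $\hat p$, which we make invariant by averaging over $G$. For $z=(z_0,\dots,z_D)$, let $\ell(zz^T)$ have the components

$$z_0^2-c^2|z|^2,\qquad z_0z_{j+1}-z_1\otimes z_j\quad(1\le j<D),\qquad z_0\,\hat p(z).$$

These are homogeneous quadratic and equivariant, so they define an equivariant linear map $\ell$.

Suppose they all vanish at a unit vector $z$. The first gives $z_0=\pm c$. The second set gives $z=z_0\,\iota(y)$ with $y=z_1/z_0$. The last gives $p(y)=0$. Conversely, $\pm c\,\iota(y)$ is a unit solution for every $y$ in the orbit of $y_*$.

The zeros of $F$ are thus the single orbit of $P=c^2\,\iota(y_*)\iota(y_*)^T$. An element $g$ fixes $P$ exactly when $g\,\iota(y_*)=\pm\iota(y_*)$. The component $z_0$ is invariant, which excludes the minus sign. Hence the stabilizer of $P$ is $H$. *q.e.d.*
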